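\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bL}{\bar{\mathcal L}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
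\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title[$p$-extensions of higher local fields via Kummer theory]
{Galois groups of $p$-extensions of higher local fields via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $K$ is an $N$-dimensional local field of characteristic $0$ which
contains a primitive $p$-th root of unity and has first residue field of
characteristic $p>2$. Let $\Gamma_{<p}$ be the largest quotient of its absolute
Galois group of exponent $p$ and nilpotent class $<p$. Abrashkin described a
dense subgroup $\Gamma^{\mathcal P}_{<p}$ of $\Gamma_{<p}$ by generators and
relations of its Lie algebra. We give a short proof of this theorem which uses
neither the field-of-norms functor nor Galois theory in characteristic $p$. The
Lie algebra is defined from the start as an algebra of operators commuting with
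a Frobenius map. It is identified with the Lie algebra of $\Gamma_{<p}$ by one
calculation with $p$-th power classes in a finite Kummer extension of $K$.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $p$ is an odd prime.

\subsection{Higher local fields}
A local field of dimension $0$ is a finite field. A local field of dimension
$N\geqslant1$ is a complete discrete valuation field whose residue field is
local of dimension $N-1$. We fix such a field $K$ of characteristic $0$, with
first residue field of characteristic $p$ and last residue field
$k\simeq\F_{p^{N_0}}$, and we assume that $K$ contains a primitive $p$-th root
of unity $\zeta$. Put
$$\Gamma=\Gal(\bar K/K),\qquad
\Gamma_{<p}=\Gamma/\Gamma^pC_p(\Gamma)=\Gal(K_{<p}/K).$$
For $N\geqslant2$ the group $\Gamma_{<p}$ has no countable system of
topological generators. Explicit generators and relations exist for a dense
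subgroup $\Gamma^{\cP}_{<p}$, which carries a finer topology derived from the
$\cP$-topology of $K$.

\subsection{Review of earlier work}
For $N=1$ the maximal pro-$p$ quotient of $\Gamma$ is a Demushkin group.
Abrashkin \cite{Ab1} obtained its relation in $\Gamma_{<p}$ from a recurrent
formula in a Lie algebra. For arbitrary $N$ he defined $\Gamma_{<p}^{\cP}$ and
found its presentation in \cite[Theorem 5.8]{Ab}. No other proof of that theorem
seems to be known.

The proof in \cite{Ab} starts with a field $\cK$ of characteristic $p$, whose
Galois group is described by nilpotent Artin--Schreier theory and given a
$\cP$-topological Galois correspondence. This group is enlarged by lifts of $N$
automorphisms of $\cK$, and the lower central series of the enlarged group is
computed. Its Lie algebra is then extracted from an action of the group scheme
$\alpha_p$, with a separate argument for the brackets of the $N$ new generators.
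Finally, Scholl's field-of-norms functor \cite{Sch} carries the result to $K$.

\subsection{Main results}
We prove \cite[Theorem 5.8]{Ab} for all $N$, $p$ and $K$ as above; it is
Theorem \ref{Tmain} below. None of the steps just listed is needed, and no
result of \cite{Ab} is used. The argument runs as follows.
\medskip

a) Let $K_1$ be obtained from $K$ by adjoining $p$-th roots of a system of local
parameters. A calculation with units shows that every character of
$\Gal(K_{<p}/K_1)$ comes from an Artin--Schreier equation, and bounds the pole
of that equation in terms of the lower central series of $\Gamma_{<p}$
(Sect.\,\ref{S1}).
\medskip

b) We define $L$ as a Lie algebra of first order operators commuting with a
Frobenius map $\varphi$. The condition of commuting with $\varphi$ is exactly
Abrashkin's recurrent relation, and his second family of relations is the
formula for the commutator of two operators. So there is nothing to linearize,
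and the relations are automatically consistent (Sect.\,\ref{S2}).
\medskip

c) The stabilizer of one solution of $\varphi(u)=u$ is the graph of a
homomorphism $\Gamma_{<p}\to G(L)$. By a), and because $L$ contains a free
weighted nilpotent ideal of finite index, this homomorphism is bijective
(Sect.\,\ref{S3}).
\medskip

d) The $\cP$-topology enters only afterwards: we note that all the formulas
involved are continuous on compact sets (Sect.\,\ref{S4}). This finishes the
proof.
\medskip

e) For completeness, Sect.\,\ref{S5} gives a new proof that the conjugacy class
of $\Gamma^{\cP}_{<p}$ is canonical \cite[Prop.\,5.6]{Ab}. Sections
\ref{S1}--\ref{S4} do not depend on it.

\subsection{Final remarks}\label{S0.4}
a) The objects in the statement are Abrashkin's, and so are several tools: the
element $e$ and the equation $\sigma f=e\circ f$, the weights, the truncated
algebra which we call $M$, and the operators $\cR$, $\cS$. Identity \eqref{E2.2}
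below is \cite[(4.10)]{Ab}, where it serves to compute one commutator. What is
new here is to take that identity as the definition of $L$, and to replace the
field of norms by Proposition \ref{PKummer} and the freeness argument of
Sect.\,\ref{S3.2}.
\medskip

b) Several other ideas are classical. Connections compatible with Frobenius
appear in \cite{Fo}, and in the present subject in \cite{Ab2}. Artin--Schreier
equations in characteristic $0$ go back to \cite{MW}, and Lemma \ref{LAS} is an
elementary relative of the exact sequences of \cite{FM}. That a truncated
valuation ring controls extensions of bounded ramification is the principle of
Krasner and Deligne \cite{De}. The first step of Proposition \ref{PKummer} is the
usual norm criterion in the study of $p$-th power classes as Galois modules,
cf.\,\cite{Wa,MS}.
\medskip

c) Our references to \cite{Ab} use the numbering of the preprint of September
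2020. Three points in its statement need a comment. The factor $t^{\bar c^0}$,
present in (4.9) there, is omitted in its repetition (5.5); we keep it. Our
formula for $[l^{(i)},l^{(j)}]$ has the sign obtained in the proof of Prop.\,4.9
there, which is opposite to the sign printed in that proposition and in the
presentation. Lastly, the profinite completion is taken with respect to the
$\cP$-open subgroups of finite index, in accordance with Cor.\,5.7 there.

\subsection{Notation}
For a topological group or Lie algebra, $C_s$ is the $s$-th term of the closed
lower central series. The series $\exp$ and $\log$ are always truncated to
degrees $<p$. We write $[y,z]_n=[\dots[y,z],\dots,z]$, with $n$ copies of $z$.

If $L$ is a Lie $\F_p$-algebra of class $<p$, then $G(L)$ is the set $L$ with the
Campbell--Hausdorff law $\circ$. By Lazard \cite{La}, $G$ is an equivalence onto
the category of groups of exponent $p$ and class $<p$, also in the profinite
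setting. It matches subalgebras with subgroups, ideals with normal subgroups,
and the two lower central series. If $L$ lies in an associative algebra and all
products of $p$ elements of $L$ vanish, then $\exp(x\circ y)=\exp x\,\exp y$.

The group $\Q^N$ is ordered lexicographically, $a^{(m)}$ is the $m$-th coordinate
of $a$, and
$$\Z_N^+(p)=\{a\in\Z^N\setminus p\Z^N\mid a>0\},\qquad
\Z_N^0(p)=\Z_N^+(p)\cup\{0\}.$$
For a profinite $\F_p$-space $P$ with continuous dual $P^\vee$ and an
$\F_p$-space $A$, put $P\hot A=\Hom(P^\vee,A)$. This functor is exact in $A$. We
write $P_k=P\otimes k$.

\section{Artin--Schreier equations modulo $p$}\label{S1}

\subsection{The fields $K_1$ and $\cK$}\label{S1.1}
Fix local parameters $\pi_1,\dots,\pi_N$ of $K$ and roots
$\varpi_m=\pi_m^{1/p}$. Put $K_1=K(\varpi_1,\dots,\varpi_N)$ and
$H=\Gal(\bar K/K_1)$. The rank $N$ valuation of $K$ is henselian. Let
$v:\bar K^*\to\Q^N$ be its extension, normalized by $v(\varpi^a)=a$, and let
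$\fm=\{x\mid v(x)>0\}$. Put
$$\gamma=v(\zeta-1)\in p\Z^N;\qquad\text{then }\gamma^{(1)}>0
\text{ and }v(p)=(p-1)\gamma .$$
(In \cite{Ab}, $\gamma$ is called $\bar c^0$.) We have
$K_1=\bigoplus K\varpi^a$, where $a$ runs over $\Z^N/p\Z^N$, and nonzero elements
of different summands have different valuations. The group
$\Gal(K_1/K)\simeq(\Z/p)^N$ has generators $\tau_m$, where $\tau_m$ multiplies
$K\varpi^a$ by $\zeta^{a^{(m)}}$.

We use the following standard facts \cite[1.3.1--1.3.4]{Zh}. The $\cP$-topology
does not depend on the local parameters, and on a finite extension it is the
product topology. Addition and multiplication are sequentially continuous.
Every element is uniquely a convergent series in the local parameters with
Teichm\"uller coefficients and well-ordered support, and all such series
converge.

Let $\cK=k((t_N))\dots((t_1))$, with $v(t^a)=a$. By these facts the map
$$j:\cK\To K_1,\qquad \sum\alpha_at^a\mapsto\sum[\alpha_a^{1/p}]\varpi^a,$$
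is a bijection which preserves $v$ and satisfies $j(t^ax)=\varpi^aj(x)$. On the
valuation ring $\cO_{\cK}$ it is additive and multiplicative modulo $p$: this is
clear for finite sums and follows in general by passing to the limit.

Let $\lambda\in K$ be the element of valuation $\gamma$ at which the
Artin--Hasse exponential takes the value $\zeta$. Then
\begin{equation}\label{E1.1}
\zeta\equiv\exp\lambda,\qquad p\equiv-\lambda^{p-1}\pmod{\lambda^p}.
\end{equation}
Write $\lambda=\sum_{\iota\geqslant0}[\beta_\iota]\pi^{\gamma/p+\iota}$ and put
$$\theta=j^{-1}(\lambda)=\sum_{\iota\geqslant0}\beta_\iota^p\,t^{\gamma+p\iota},
\qquad \partial_m=\theta\,t_m\frac{\partial}{\partial t_m},\qquad
\ft=\bigoplus_{1\leqslant m\leqslant N}\F_p\partial_m .$$
The derivations $\partial_m$ of $\cK$ kill $\theta$, so they commute.

\subsection{The modules $A_s$}
Let $F$ be $\cK$ or an extension of $K$ in $\bar K$. For $1\leqslant s<p$ define
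$$A_s(F)=\frac{\{x\in F\mid v(x)>-s\gamma\}}{\{x\in F\mid v(x)>(p-1-s)\gamma\}}
\ \supset\
A^0_s(F)=\frac{\{x\in F\mid p\,v(x)>-s\gamma\}}
{\{x\in F\mid v(x)>(p-1-s)\gamma\}}.$$
These are $\F_p$-spaces containing $\F_p$. For $s+s'<p$ there are products
$A_s\times A_{s'}\to A_{s+s'}$ and $A^0_s\times A^0_{s'}\to A^0_{s+s'}$.
Multiplication by $1\in A^0_{s'}$ gives \emph{transition maps} $A_s\to A_{s+s'}$.
The $p$-th power gives an additive map $\sigma:A_s^0\to A_s$, compatible with
products.

The map $j$ identifies $A_s(\cK)$ with $A_s(K_1)$, together with all these
structures. By \eqref{E1.1}, $\tau_m$ acts on this space as $\exp\partial_m$.
Thus there is an isomorphism $\tau\mapsto\partial_\tau$ from $\Gal(K_1/K)$ to
$\ft$ such that
\begin{equation}\label{E1.2}
\tau=\exp\partial_\tau\quad\text{on }A_s(K_1).
\end{equation}
Every $\partial\in\ft$ commutes with $\sigma$ on $A_s^0(\cK)$, because both
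composites vanish: $\partial(x^p)=0$ and $v((\partial x)^p)>(p-s)\gamma$.

\begin{Lem}\label{LAS}
{\rm a)} The map $\sigma-1:A_s^0(\bar K)\to A_s(\bar K)$ is surjective with kernel
$\F_p$.

{\rm b)} Let $K\subset F\subset\bar K$. If $y\in A_s^0(\bar K)$ is fixed by
$\Gal(\bar K/F)$ and $\sigma y-y\in A_s(F)$, then $y\in A_s^0(F)$.
\end{Lem}

\begin{proof}
If $v(x)>-s\gamma$, a root $T$ of $P(Z)=Z^p-Z-x$ satisfies $pv(T)>-s\gamma$. This
gives surjectivity. If $v(y^p-y)>(p-1-s)\gamma$, then $y$ is integral and
$y^p-y\equiv\prod_{0\leqslant i<p}(y-i)\pmod p$. All factors but one are units,
so the class of $y$ lies in $\F_p$.

For b), let $x\in F$ represent $\sigma y-y$. By a), $y$ differs from the class of
$T$ by an element of $\F_p$, so all conjugates of $T$ over $F$ are congruent
modulo $\fm$. But $P(T+Z)\equiv Z^p-Z\pmod\fm$, so the roots of $P$ are distinct
modulo $\fm$. Hence $T\in F$.
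\end{proof}

\subsection{The operators $\cS$ and $\cR$}\label{S1.3}
Fix $\alpha_0\in k$ of absolute trace $1$. Define $\F_p$-linear operators on $\cK$
term by term. For $x=\alpha t^a$ with $\alpha\in k$:
\medskip

--- if $a>0$, put $\cS x=0$ and $\cR x=-\sum_{i\geqslant0}\sigma^ix$;

--- if $a\in-p^n\Z_N^+(p)$, put $\cS x=\sigma^{-n}x$ and
$\cR x=\sum_{1\leqslant i\leqslant n}\sigma^{-i}x$;

--- if $a=0$, put $\cS x=\alpha_0\mathrm{Tr}_{k/\F_p}x$, and take for $\cR|_k$ any
linear map $k\to k$ with $(\sigma-1)\cR=1-\cS$.
\medskip

Let $I\subset\Z^N$ be well ordered. The first nonzero coordinates of its negative
elements take finitely many values, so the exponent $n$ above is bounded on $I$.
Its positive elements generate a well-ordered monoid \cite{Ne}. Hence $\cS$ and
$\cR$ take series supported in $I$ to series supported in a well-ordered set
depending only on $I$, and each coefficient of the result involves finitely many
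coefficients of the argument. We have
\begin{equation}\label{E1.3}
\begin{gathered}
1=\cS+(\sigma-1)\cR,\qquad \cS\sigma=\cS^2=\cS,\\
v(\cS x),\ v(\sigma\cR x)\geqslant\min(v(x),0).
\end{gathered}
\end{equation}

For $0\leqslant s<p$ put $X(s)=\{x\in\cS(\cK)\mid v(x)>-s\gamma\}$, and let
$X=X(p-1)$. Then $X(0)=0$ and $X(s)=X_1\oplus\dots\oplus X_s$, where $X_s$
consists of the series in $\cS(\cK)$ involving only monomials $t^{-a}$ with
$(s-1)\gamma\leqslant a<s\gamma$. By \eqref{E1.3},
\begin{equation}\label{E1.4}
A_s(K_1)=X(s)\oplus(\sigma-1)A_s^0(K_1).
\end{equation}

\subsection{Characters of $\Gal(K_{<p}/K_1)$}
For $x\in A_{p-1}(K_1)$ choose $y\in A^0_{p-1}(\bar K)$ with $\sigma y-y=x$, and
define a character $\chi_x:H\to\F_p$ by $\chi_x(h)=hy-y$. By Lemma \ref{LAS} and
\eqref{E1.4}, $\chi_x=\chi_{\cS x}$, and the linear map $x\mapsto\chi_x$ is
injective on $X$. Let $\bar H=\Gal(K_{<p}/K_1)$.

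\begin{Prop}\label{PKummer}
Let $1\leqslant s<p$. A continuous character $\chi:\bar H\to\F_p$ which vanishes
on $C_{s+1}(\Gamma_{<p})$ equals $\chi_x$ for some $x\in X(s)$.
\end{Prop}

\begin{proof}
By Kummer theory there is $w\in K_{<p}^*$ with $u=w^p\in K_1$ and
$hw=\zeta^{\chi(h)}w$ for $h\in H$. We may change $u$ by $p$-th powers from $K_1$.
\medskip

$\bullet$ \emph{We may assume $v(u-1)>0$.} Fix $m$, let $F\subset K_1$ be the fixed
field of $\tau_m$, and let $n$ be a $p$-th root of $N_{K_1/F}(u)$. If
$\tau\in\Gamma$ lifts $\tau_m$, then $\prod_{0\leqslant i<p}\tau^iw$ is also a
$p$-th root of this norm, and $\tau$ fixes it because $\tau^p=1$ on $K_{<p}$. As
$\zeta\in K$, $\tau$ fixes $n$. These lifts generate $\Gal(\bar K/F)$, so $n\in F$.
Therefore the $m$-th coordinate of $v(u)=v(n)$ is divisible by $p$. This holds
for all $m$, and $k$ is perfect, so $u$ is a $p$-th power times a principal unit.
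\medskip

$\bullet$ \emph{We may assume $v(u-1)>(p-s)\gamma$.} The terms of the expansion
of $u$ with exponents in $p\Z^N$ add up to
$1+j(y^p)\equiv(1+j(y))^p\pmod{p\fm}$, for some $y\in\cK$ with $v(y)>0$. After
dividing $u$ by $(1+j(y))^p$, the valuation $b=v(u-1)$ either exceeds
$(p-1)\gamma$ or does not lie in $p\Z^N$.

Suppose $b\leqslant(p-s)\gamma$. Then $p\nmid b^{(m)}$ for some $m$, and so
$b<(p-s)\gamma$. The decomposition $K_1=\bigoplus K\varpi^a$ shows that
$v(\tau_mu/u-1)=b+\gamma$. Repeating this, we find that $u'=u^{(\tau_m-1)^s}$
satisfies
$$v(u'-1)=b+s\gamma<p\gamma,\qquad v(u'-1)\notin p\Z^N.$$
So $u'$ is not a $p$-th power in $K_1$: if $v((1+z)^p-1)<p\gamma$, this valuation
equals $pv(z)$. However, $u'$ corresponds to the character $(\tau_m-1)^s\chi$,
which is zero because $\chi$ vanishes on $C_{s+1}(\Gamma_{<p})$. This is a
contradiction.
\medskip

$\bullet$ \emph{Passage to an Artin--Schreier equation.} Now $v(u-1)>\gamma$, so
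$w=1+z$ with $v(z)>\gamma/p$. Put $y=\lambda^{-1}\log w$. Its class lies in
$A^0_{p-1}(\bar K)$. The truncated logarithm is a homomorphism up to terms of
degree $\geqslant p$, which here have valuation $>\gamma$. Hence
$hy-y\equiv\chi(h)\pmod\fm$ for $h\in H$.

Since $\binom pi\equiv p(-1)^{i-1}/i\pmod{p^2}$ for $0<i<p$, we have
$u\equiv1+z^p+p\lambda y\pmod{p^2z}$. So, modulo elements of valuation $>p\gamma$,
$$\log u\equiv\log(1+z^p)+p\lambda y\equiv(\lambda y)^p+p\lambda y
\equiv\lambda^p(y^p-y),$$
the last step by \eqref{E1.1}. Thus $\chi=\chi_x$ with $x=\lambda^{-p}\log u\in K_1$.
As $v(x)>-s\gamma$, we have $\cS x\in X(s)$.
\end{proof}

\section{The Lie algebra $L$}\label{S2}

\subsection{The algebras $\bL$, $M$ and $U$}\label{S2.1}
Let $X^*=\Hom(X,\F_p)=\bigoplus X_s^*$ be the profinite dual of $X$, and give
$X_s^*$ weight $s$. Let $\fA=\bigoplus_{0\leqslant s<p}\fA_s$ be the free profinite
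associative algebra on $X^*$ modulo weights $\geqslant p$. Concretely, an element
of $\fA_s\hot A$ is a family of multilinear maps
$$X_{s_1}\times\dots\times X_{s_r}\To A,\qquad s_1+\dots+s_r=s,$$
and the product is concatenation. Let $\bL=\bigoplus\bL_s$ be the closed Lie
subalgebra of $\fA$ generated by $X^*$. It is the free profinite Lie algebra on
$X^*$ modulo weights $\geqslant p$. Put $\bL(s)=\bigoplus_{s'\geqslant s}\bL_{s'}$.
A subscript $s$ will always denote the component of weight $s$.

An element $y\in\bL\hot\cK$ is determined by its coefficients $y(\iota)\in\bL_k$,
and we write $y=\sum t^\iota y(\iota)$. The inclusion $X\to\cK$ is an element
$$e=\sum_{a\in\Z_N^0(p)}t^{-a}D_{a0}\in X^*\hot\cK .$$
Here $D_{a0}:X\to k$ takes the coefficient of $t^{-a}$; it is zero for
$a\geqslant(p-1)\gamma$. Put $D_{an}=\sigma^nD_{a0}$ for $n\in\Z/N_0$.

For $F$ as in Sect.\,\ref{S1}, define an associative ring and a Lie subalgebra of
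it by
$$U(F)=\F_p\oplus\bigoplus_{1\leqslant s<p}\fA_s\hot A_s(F),\qquad
M(F)=\bigoplus_{1\leqslant s<p}\bL_s\hot A_s(F).$$
Define $U^0(F)\supset\fA$ and $M^0(F)\supset\bL$ in the same way with $A_s^0$. Then
$\sigma:U^0\to U$ is a ring homomorphism. We view $e$ also as an element of
$M(\cK)=M(K_1)$, and put
$$E=\exp e,\qquad\varphi:U^0\To U,\qquad\varphi(u)=E^{-1}\sigma(u).$$

\subsection{Operators commuting with $\varphi$}
Let $\fd$ be the Lie algebra of continuous derivations $B$ of $\bL$ with
$B\bL(s)\subset\bL(s+1)$ for all $s$. Since $\bL$ is free, $B\mapsto B(e)$ is a
bijection from $\fd$ to $\bigoplus_s\bL_s\hot X(s-1)$. Each $B$ extends to $\fA$
and then, through the transition maps, to a derivation of $U(F)$. It commutes
with $\sigma$, with $\ft$ and with the Galois action.

Let $\fh$ be the Lie algebra of operators on $U(\cK)$ of the form
$$\nabla=\partial-B-c,\qquad\partial\in\ft,\quad B\in\fd,\quad c\in M^0(\cK),$$
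where $c$ acts by left multiplication. They preserve $U^0(\cK)$, and $M^0(\cK)$ is
an ideal of $\fh$. The operator $\nabla$ determines $c$, $B$ and $\partial$: apply
it in turn to $1$, to $\fA$ and to the spaces $\fA_1\otimes t_m^{-1}$.

\begin{Lem}\label{Lnil}
Any product of $p$ operators from $\fh$ is zero.
\end{Lem}

\begin{proof}
Put $U_{[0]}=U(\cK)$. For $n\geqslant1$ let $U_{[n]}$ consist of the $u$ with
$u_0=0$ and $v(u_s)>(n\frac{p-1}p-s)\gamma$ for all $s\geqslant1$. Then
$U_{[p]}=0$, and $\partial U_{[n]}\subset U_{[n+1]}$. An element of $A^0_{s'}$ has
valuation $>-s'\gamma/p\geqslant(\frac{p-1}p-s')\gamma$. This applies to the values
of $c_{s'}$, and to the element $1$ which defines the transition maps. Hence $c$
and $B$ also map $U_{[n]}$ to $U_{[n+1]}$.
\end{proof}

\begin{definition}
$L=\{\nabla\in\fh\mid\nabla\varphi=\varphi\nabla\text{ on }U^0(\cK)\}$.
\end{definition}

This is a Lie algebra of class $<p$. The derivation $\delta=\partial-B$ commutes
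with $\sigma$. So, writing out $\nabla\varphi$ and $\varphi\nabla$, we see that
$\nabla\in L$ if and only if
\begin{equation}\label{E2.2}
E^{-1}\sigma(c)E-c=E^{-1}\delta(E).
\end{equation}
Now $E^{-1}yE=\sum_{n\geqslant0}[y,e]_n/n!$ and
$E^{-1}\delta(E)=\sum_{n\geqslant1}[\delta e,e]_{n-1}/n!$. With $W=B(e)$, relation
\eqref{E2.2} therefore reads
\begin{equation}\label{Erec}
\sigma c-c+W=\sum_{n=1}^{p-1}\frac{[\partial e,e]_{n-1}}{n!}
-\sum_{n=2}^{p-1}\frac{[W,e]_{n-1}}{n!}
-\sum_{n=1}^{p-1}\frac{[\sigma c,e]_n}{n!}.
\end{equation}

For $l\in\bL$ the operator $u\mapsto-ul$ equals $-[\,\cdot\,,l]-l\in\fh$ and
commutes with $\varphi$. This embeds $\bL$ in $L$ as a Lie subalgebra.

\subsection{The structure of $L$}
Relation \eqref{Erec} also makes sense before truncation, as an equation for
$c\in\bL\hot\cK$ and $W\in\bL\hot\cS(\cK)$. We call its solutions \emph{exact}.

\begin{Prop}\label{PL}
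{\rm a)} For each $\partial\in\ft$, \eqref{Erec} has exact solutions. Each of them
defines an element $\partial-B-c$ of $L$, with $B(e)=W$.

{\rm b)} The map $\nabla\mapsto\partial$ gives an exact sequence
$0\to\bL\to L\to\ft\to0$.

{\rm c)} Let $l^{(m)}=\partial_m-B^{(m)}-c^{(m)}$ come from exact solutions. Then
$[y,l^{(m)}]=B^{(m)}(y)$ for $y\in\bL$, and
\begin{equation}\label{Ebr}
[l^{(i)},l^{(j)}]=B^{(j)}(c^{(i)}(0))-B^{(i)}(c^{(j)}(0))
-\sum_{\iota\in\Z^N}[c^{(i)}(\iota),c^{(j)}(-\iota)],
\end{equation}
where the sum stands for the constant term of $[c^{(i)},c^{(j)}]$.
\end{Prop}

\begin{proof}
a) The weight $s$ part $G_s$ of the right side of \eqref{Erec} involves $c$ and $W$
only in weights $<s$. By \eqref{E1.3}, the exact solutions are given recursively by
\begin{equation}\label{Esol}
W_s=\cS G_s,\qquad c_s=\cR G_s+z_s,\qquad z_s\in\bL_s\text{ arbitrary}.
\end{equation}
We have $v(e_s)>-s\gamma$ and $v(\partial e_s)>(1-s)\gamma$. Induction on $s$ gives
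$v(G_s)>(1-s)\gamma$, hence $W_s\in\bL_s\hot X(s-1)$ and
$v(\sigma c_s)\geqslant(1-s)\gamma$. So $W=B(e)$ for some $B\in\fd$, and $c$ has a
class in $M^0(\cK)$.

b) Surjectivity follows from a). Let $\nabla=-B-c\in L$. Choose linear maps
$\epsilon:A_s(\cK)\to\F_p$ with $\epsilon(1)=1$. Subtracting an element of $\bL$
from $\nabla$, we may assume that $\epsilon(c_s)=0$ for all $s$. If $c$ and $W$
vanish in weights $<s$, then $\sigma c_s-c_s+W_s=0$. By \eqref{E1.4}, $W_s=0$. Then
$c_s\in\bL_s$ by Lemma \ref{LAS}, so $c_s=0$. Thus $\nabla=0$.

c) The commutator of $u\mapsto-uy$ with $\partial-B-c$ is $u\mapsto-uB(y)$, which is
the first formula. By b), $[l^{(i)},l^{(j)}]$ is an operator $u\mapsto-ul$ with
$l\in\bL$. Evaluating it at $1$ gives
$$l=(\partial_i-B^{(i)})c^{(j)}-(\partial_j-B^{(j)})c^{(i)}-[c^{(i)},c^{(j)}].$$
Take constant terms. The series $\partial_mx$ has none, since the exponents of
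$\theta$ lie in $p\Z^N$.
\end{proof}

We make $L$ a profinite Lie algebra by declaring $\bL$ open. By c),
$C_s(L)\subset\bL(s)$ for $s\geqslant2$.

\section{The identification $\Gamma_{<p}\simeq G(L)$}\label{S3}

\subsection{The homomorphism $\rho$}\label{S3.1}
Let
$$\cF=\{f\in M^0(\bar K)\mid\sigma f=e\circ f\}
=\{f\in M^0(\bar K)\mid\varphi(\exp f)=\exp f\}.$$
Lemma \ref{LAS}\,a), applied one weight at a time, shows that $\cF$ is not empty
and that $G(\bL)$ acts simply transitively on it by $f\mapsto f\circ l$. Fix
$f\in\cF$.

\begin{Prop}\label{Prho}
There is a continuous homomorphism $\rho:\Gamma_{<p}\to G(L)$ which lifts
$\tau\mapsto\partial_\tau$ and satisfies $\rho(h)=(-f)\circ hf$ for $h\in H$.
\end{Prop}

\begin{proof}
Let $P\subset G(L)\times\Gamma$ be the subgroup of pairs $(\nabla,\tau)$ with
$\nabla=\partial_\tau-B-c$ for some $B$ and $c$. For such a pair,
$C=\nabla\circ(B-\partial_\tau)$ lies in the ideal $M^0(K_1)$ of $\fh$. By Lemma
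\ref{Lnil} and \eqref{E1.2}, the operator $\exp\nabla$ on $U(K_1)$ is
\begin{equation}\label{Eact}
u\mapsto\exp(C)\cdot\cA(\tau u),
\end{equation}
where $\cA=\exp(-B)$ is a ring automorphism. The same formula defines an operator
on $U(\bar K)$.

Operators of the form \eqref{Eact} are closed under composition, and each is
determined by $\tau$ and its restriction to $U(K_1)$. So we obtain an action of $P$
on $U(\bar K)$. Such an operator commutes with $\varphi$ as soon as it does so at
$u=1$, and this holds because $\nabla\in L$. Hence $P$ acts on $\cF$.

The projection $P\to\Gamma$ is surjective with kernel $G(\bL)$, and $l\in\bL$ acts
by $f\mapsto f\circ(-l)$. This action is simply transitive. So the stabilizer of
$f$ in $P$ is the graph of a homomorphism $\rho:\Gamma\to G(L)$, and
$hf\circ(-\rho(h))=f$ for $h\in H$.

Each value of the form $(-f)\circ hf$ involves finitely many values of $f$. Thus
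$\rho$ is continuous on the open subgroup $H$, hence on $\Gamma$. It factors through
$\Gamma_{<p}$ because $G(L)$ has exponent $p$ and class $<p$.
\end{proof}

\subsection{Bijectivity}\label{S3.2}

\begin{Prop}\label{Piso}
The map $\rho:\Gamma_{<p}\to G(L)$ is an isomorphism, and $C_s(L)=\bL(s)$ for
$2\leqslant s<p$.
\end{Prop}

\begin{proof}
Write $\Gamma_{<p}=G(\fg)$ and $\bar H=G(\fn)$. Since $\rho$ induces an isomorphism
$\fg/\fn\simeq\ft$, it suffices to treat $\rho:\fn\to\bL$.

The linear part $f^{\rm lin}$ of $f$ satisfies
$\sigma f^{\rm lin}(x)-f^{\rm lin}(x)=x$ for $x\in X_s$. So the image of $\rho(h)$ in
$\bL/C_2(\bL)=X^*$ is the form $x\mapsto\chi_x(h)$. In particular, all $\chi_x$
factor through $\bar H$. The map $x\mapsto\chi_x$ is injective on $X$, and by
Proposition \ref{PKummer} with $s=p-1$ it gives all characters of $\bar H$.
Therefore $\rho$ induces an isomorphism
$$\fn/C_2(\fn)\simeq X^*.$$

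For $s\geqslant2$, Proposition \ref{PKummer} shows that the annihilator in $X$ of
the image of $C_s(\fg)$ lies in $X(s-1)$. So this image contains $X_s^*$. Hence
for all $s\geqslant1$ we can choose continuous linear lifts
$X_s^*\to\fn\cap C_s(\fg)$. Since $C_p(\fg)=0$ and $\bL$ is free modulo weights
$\geqslant p$, they extend to a continuous homomorphism
$$\eta:\bL\To\fn,\qquad\eta(\bL(s))\subset C_s(\fg).$$
It is surjective modulo $C_2(\fn)$, hence surjective. The endomorphism $\rho\eta$
of $\bL$ is the identity modulo $C_2(\bL)$, so $(\rho\eta-1)^p=0$, that is,
$(\rho\eta)^p=1$. Thus $\eta$ is bijective, and so is $\rho|_{\fn}$.

Finally, $\rho\eta(\bL(s))\subset C_s(L)\subset\bL(s)$ for $s\geqslant2$. Both
inclusions are equalities because $(\rho\eta)^p=1$.
\end{proof}

Let $\rho(\tau)=\partial_\tau-B-c$. In the notation of \eqref{Eact}, the fact that
$(\rho(\tau),\tau)$ fixes $f$ says that
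\begin{equation}\label{Epair}
\tau f=C_\tau\circ\cA_\tau(f),\qquad\cA_\tau=\exp B,\qquad
C_\tau=-\cA_\tau(C)\in M^0(K_1).
\end{equation}
Here $\cA_\tau(y)=(-\rho(\tau))\circ y\circ\rho(\tau)$ for $y\in\bL$. It follows that
\begin{equation}\label{Ecoc}
C_h=\rho(h),\qquad C_{\tau h}=C_\tau\circ\rho(h)\qquad(h\in H).
\end{equation}
The pair $(C_\tau,\cA_\tau)$ is the only one with $C_\tau\in M(K_1)$ and
$\tau f=C_\tau\circ\cA_\tau(f)$. Indeed, this equation gives
$(-\tau f)\circ h\tau f=\cA_\tau(\rho(h))$ for $h\in H$, and $\rho(H)=\bL$.

\section{The group $\Gamma_{<p}^{\cP}$}\label{S4}

\subsection{The $\cP$-topology}\label{S4.1}
A \emph{box} in $\cK$, $X$ or $A_s(\cK)$ is the subspace of series supported in a
given well-ordered set. With coefficientwise convergence it is a compact group.
The boxes in $\cK$ are cofinal with the compact sets $C_\alpha$ of \cite{Ab}. A
finite space counts as a box.

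A multilinear map is \emph{$\cP$-continuous} if it maps every product of boxes
continuously into a box. Sums and composites of such maps are again
$\cP$-continuous. Examples are $\sigma$, $\partial_m$, the coefficient maps,
multiplication \cite{Ne}, and $\cR$ and $\cS$ (Sect.\,\ref{S1.3}). An element of
$\bL$, $\bL\hot\cK$ or $M(\cK)$ is a \emph{$\cP$-element} if all the multilinear maps
which constitute it are $\cP$-continuous. For instance, $e$ is a $\cP$-element.

Let $\bL^{\cP}$ be the algebra of $\cP$-elements of $\bL$. Its $\cP$-topology has as
basic neighbourhoods of $0$ the ideals of elements which vanish on a given box
$Y\subset X$. The continuous $r$-linear forms on $Y$ make up
$(Y^\vee)^{\otimes r}$. For $r<p$ the Lie elements are the image of the Dynkin
projector
$$\xi_1\otimes\dots\otimes\xi_r\mapsto r^{-1}[\dots[\xi_1,\xi_2],\dots,\xi_r],$$
which is a linear combination of permutations of the arguments. Hence restriction
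to $Y$ maps $\bL^{\cP}$ onto the free Lie algebra $\bL_Y$ on the discrete space
$Y^\vee$ modulo weights $\geqslant p$, and
$$\bL^{\cP}=\varprojlim_Y\bL_Y .$$
This is the algebra $\bL^{\cP}$ of \cite{Ab}. The $D_{an}$ generate $\bL^{\cP}_k$
topologically.

\begin{definition}
$\Gamma^{\cP}_{<p}$ is the set of $\tau\in\Gamma_{<p}$ for which $C_\tau$ is a
$\cP$-element and $\cA_\tau$ restricts to a continuous automorphism of $\bL^{\cP}$.
Its $\cP$-topology is the one in which $h\mapsto(-f)\circ hf$ identifies
$\bar H\cap\Gamma_{<p}^{\cP}$, as an open subgroup, with $G(\bL^{\cP})$.
\end{definition}

\begin{remark}
This is the subgroup of \cite[Sects.\,4.2, 5.3, 5.4]{Ab}. There the solution
$\bar f$ is taken over $\varprojlim\cO_{\bar K}/p$, but the action of $\Gamma$ on it
is considered only modulo $t^{(p-1)\gamma}$. The resulting quotient ring is
$\cO_{\bar K}/p$, with $t_m\mapsto\varpi_m$. Under this identification $\bar f$
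becomes a point of $\cF$, and the couple attached there to $\tau$ becomes
$(C_\tau,\cA_\tau)$.
\end{remark}

\subsection{Explicit structure of $\Gamma^{\cP}_{<p}$}
Put $W=\sum t^{-a}V_{a0}^{(m)}$ and $\partial=\partial_m$ in \eqref{Erec}. It becomes
the recurrent relation \cite[(4.9), (5.5)]{Ab}:
\begin{equation}\label{Efull}
\begin{aligned}
\sigma c^{(m)}&-c^{(m)}+\sum_at^{-a}V^{(m)}_{a0}=\\
&-\sum_{1\leqslant n<p}\frac1{n!}\,\theta\,t^{-(a_1+\dots+a_n)}a_1^{(m)}
[\dots[D_{a_10},D_{a_20}],\dots,D_{a_n0}]\\
&-\sum_{2\leqslant n<p}\frac1{n!}\,t^{-(a_1+\dots+a_n)}
[\dots[V^{(m)}_{a_10},D_{a_20}],\dots,D_{a_n0}]\\
&-\sum_{1\leqslant n<p}\frac1{n!}\,t^{-(a_1+\dots+a_n)}
[\dots[\sigma c^{(m)},D_{a_10}],\dots,D_{a_n0}].
\end{aligned}
\end{equation}
Here $a,a_1,\dots,a_n$ run over $\Z_N^0(p)$, and $V^{(m)}_{00}\in\alpha_0\bL$.

\begin{Thm}\label{Tmain}
For each $m$, relation \eqref{Efull} has solutions with $c^{(m)}(0)\in\bL^{\cP}_k$.
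Choose any such solutions. Let $L^{\cP}$ be the Hausdorff topological Lie
$\F_p$-algebra generated by $\bL^{\cP}$ and $l^{(1)},\dots,l^{(N)}$, subject to the
following relations in $L^{\cP}_k$:
\begin{align*}
[D_{an},l^{(m)}]&=\sigma^nV^{(m)}_{a0}\qquad(a\in\Z_N^0(p),\ n\in\Z/N_0),\\
[l^{(i)},l^{(j)}]&=[c^{(i)}(0),l^{(j)}]-[c^{(j)}(0),l^{(i)}]
-\sum_{\iota\in\Z^N}[c^{(i)}(\iota),c^{(j)}(-\iota)].
\end{align*}
Then $L^{\cP}=\bL^{\cP}\oplus\bigoplus_m\F_pl^{(m)}$, this algebra has class $<p$,
and:

{\rm a)} $\Gamma_{<p}^{\cP}$ is a subgroup of $\Gamma_{<p}$, and $\rho$ gives an
isomorphism of topological groups $\Gamma^{\cP}_{<p}\simeq G(L^{\cP})$;

{\rm b)} $\Gamma_{<p}$ is the profinite completion of the topological group
$G(L^{\cP})$. In particular, intersection with $\Gamma^{\cP}_{<p}$ is a bijection
from the open subgroups of $\Gamma_{<p}$ to the $\cP$-open subgroups of finite index
in $\Gamma^{\cP}_{<p}$, which preserves indices and normality.
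\end{Thm}

\begin{proof}
By induction in \eqref{Esol}, the choice $z_s=0$ gives a solution in $\cP$-elements.
The same induction shows that if $c(0)\in\bL^{\cP}_k$, then all $z_s$, $c$ and $W$
are $\cP$-elements.

A derivation $B\in\fd$ acts on a multilinear map by substituting the components of
$B(e)$ into its arguments. So if $B(e)$ is a $\cP$-element, then $B$ preserves
$\cP$-elements and is continuous on $\bL^{\cP}$. Consequently the operators
$\partial-B-c$ for which $B(e)$ and $c$ are $\cP$-elements form a subalgebra
$\fh^{\cP}$ of $\fh$. By Proposition \ref{PL}\,b),
$$L\cap\fh^{\cP}=\bL^{\cP}\oplus\bigoplus_m\F_pl^{(m)},\qquad
l^{(m)}=\partial_m-B^{(m)}-c^{(m)}.$$
This is a topological Lie algebra with $\bL^{\cP}$ open. It satisfies the stated
relations by Proposition \ref{PL}\,c); the sum over $\iota$ has finitely many
nonzero terms on each box. Conversely, in any Hausdorff topological Lie algebra
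the first relations extend by continuity to $[y,l^{(m)}]=B^{(m)}(y)$ for all
$y\in\bL^{\cP}$. So the relations prescribe all brackets, and $L\cap\fh^{\cP}$ has
the universal property which defines $L^{\cP}$.
\medskip

a) If $\rho(\tau)\in L^{\cP}$, then $C=\rho(\tau)\circ(B-\partial_\tau)\in\fh^{\cP}$, so
$\tau\in\Gamma^{\cP}_{<p}$ by \eqref{Epair}. Conversely, let
$\tau\in\Gamma^{\cP}_{<p}$. Write $\tau=\tau_0h$ with $\rho(\tau_0)\in L^{\cP}$ and
$h\in\bar H$. By \eqref{Ecoc}, $\rho(h)=(-C_{\tau_0})\circ C_\tau$ is a
$\cP$-element, so $\rho(\tau)\in L^{\cP}$. Now apply Proposition \ref{Piso}.
\medskip

b) The algebra $\bL$ is the inverse limit of the finite algebras $\bL_Z$, where
$Z$ runs over the finite graded subspaces of $X$. The coefficient maps separate
the points of $X$, so $\bL^{\cP}\to\bL_Z$ is surjective. Each $Z$ lies in a box.
Hence the inclusion $L^{\cP}\to L$ is continuous with dense image.

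It remains to show that a $\cP$-open subgroup $J$ of finite index is open for the
topology induced from $L$. Replacing $J$ by the intersection of its finitely many
conjugates, we may assume that it is an ideal. Then $J\cap\bL^{\cP}$ is the
preimage of an ideal $J_Y\subset\bL_Y$ of finite index, for some box
$Y=\bigoplus Y_s$. By Pontryagin duality, $J_Y\cap Y_s^\vee$ is the annihilator of a
finite subspace $Z_s\subset Y_s$. These annihilators generate the kernel of
$\bL_Y\to\bL_Z$, where $Z=\bigoplus Z_s$. So $J$ contains the kernel of
$\bL^{\cP}\to\bL_Z$, as required.
\end{proof}

\subsection{Simplest example}
Take $K=\Q_p(\zeta)\{\{\pi_2\}\}$ and $\pi_1=\lambda$. Then $k=\F_p$, $\gamma=(p,0)$
and $\theta=t_1^p$. Write $D_a=D_{a0}$ and take all $z_s=0$ in \eqref{Esol}. We get
$W_1=0$, $c_1=\cR(\partial_me_1)$ and
$$W_2=\cS\bigl(\partial_me_2+\tfrac12[\partial_me_1,e_1]-[\sigma c_1,e_1]\bigr).$$
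The exponents in $\sigma c_1$ are positive and lie in $p\Z^2$, so only the middle
summand has a constant term. Therefore
$$[D_0,l^{(m)}]\equiv-\frac12\sum_{a+b=(p,0)}a^{(m)}[D_a,D_b]\pmod{\bL(3)},$$
in agreement with \cite[Prop.\,4.12]{Ab}.

\section{The conjugacy class of $\Gamma^{\cP}_{<p}$}\label{S5}

\subsection{Automatic continuity}
For a finite extension $F$ of $K$, a choice of local parameters presents $A_s(F)$
as a space of truncated series, as in Sect.\,\ref{S1}. This defines its boxes. In
the next lemma $Y$ and $Z$ are finite direct sums of such spaces, of their
subspaces $A_s^0(F)$ and $X(s)$, and of copies of $\F_p$.

\begin{Lem}\label{LBorel}
Let $u$ be a multilinear map from a product of such spaces to $Y$.

{\rm a)} If each coefficient of $u$ is separately continuous on products of boxes,
then $u$ is $\cP$-continuous.

{\rm b)} If $T:Y\to Z$ is linear, injective and $\cP$-continuous, and $Tu$ is
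$\cP$-continuous, then $u$ is $\cP$-continuous.
\end{Lem}

\begin{proof}
Restrict $u$ to a product of boxes $Y_1\times\dots\times Y_r$.

a) Take one exponent, or a strictly decreasing sequence of exponents. The
corresponding coefficients of $u$ form a multilinear map $u'$ to a countable group,
because supports are well ordered. We claim that $u'$ factors through finite
continuous quotients of the $Y_i$. By induction on $r$, the map
$y\mapsto u'(y,\cdot)$ takes $Y_1$ to the countable group of maps with this
property. Its kernel is closed and of countable index, hence open by Baire's
theorem. This proves the claim. Thus every coefficient of $u$ is continuous, and
the union of the supports of its values contains no infinite decreasing sequence.

b) A support is well ordered if and only if each coordinate is bounded below on it
once the preceding coordinates are fixed. So $Y$ and $Z$ are Borel subsets of the
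compact metrizable groups of all coefficient families. The map $T$ is Borel, since
$Ty$ is the limit of the values of $T$ on finite truncations of $y$. Hence the graph
$\{(x,y)\mid Tu(x)=Ty\}$ of $u$ is Borel. A map between standard Borel spaces with
Borel graph is Borel \cite[14.12]{Ke}, and a Borel homomorphism between Polish
groups is continuous \cite[9.10]{Ke}. So a) applies.
\end{proof}

By a) and the facts recalled in Sect.\,\ref{S1.1}, the maps $A_s(F)\to A_s(F')$
induced by $K$-embeddings of finite extensions are $\cP$-continuous, whatever
parameters are used. So we may speak of $\cP$-elements over any such $F$.

\subsection{Change of local parameters}

\begin{Prop}
Up to conjugation in $\Gamma_{<p}$, the subgroup $\Gamma^{\cP}_{<p}$ with its
$\cP$-topology is independent of the choices of $\pi_m$, $\varpi_m$, $\zeta$,
$\alpha_0$ and $f$.
\end{Prop}

\begin{proof}
Mark a second set of choices by primes, and put $K_2=K_1K_1'$. The spaces $A_s(F)$
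involve no choices. Give weight $1$ to the generators $l'^{(m)}$ of $L'^{\cP}$, so
that $L'=\bigoplus L'_s$, and form the Lie algebra
$$\cN(F)=\bigoplus_sL'_s\hot A_s(F)=M'(F)\oplus\bigoplus_ml'^{(m)}\otimes A_1(F).$$
Define $\cN^0(F)$ likewise. Call an element of $\cN(K_2)$ a $\cP$-element if its
component in $M'(K_2)$ is one. These elements form a subalgebra.

For $l\in L'$ let $\psi:L\to L'$ be the isomorphism
$y\mapsto(-l)\circ\rho'\rho^{-1}(y)\circ l$. By Proposition \ref{Piso} it respects
the weight filtrations, so it maps $M(F)$ to $\cN(F)$. Put
$$g=f'\circ l\circ(-\psi f)\in\cN^0(\bar K),\qquad
Q_\tau=C'_\tau\circ(-\rho'(\tau)).$$
By \eqref{Ecoc}, $Q_\tau$ depends only on $\tau|_{K_1'}$ and vanishes when
$\tau|_{K_1'}=1$. Choosing $\tau$ in $\Gamma'^{\cP}_{<p}$ shows that it is a
$\cP$-element. From the definition of $\cF$ and from \eqref{Epair} we get
\begin{equation}\label{Ecomp}
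\sigma g\circ\psi(e)=e'\circ g,\qquad
\tau g\circ\psi(C_\tau)=Q_\tau\circ g\circ\psi(\rho(\tau)).
\end{equation}
In particular, $hg=Q_h\circ g$ for $h\in H$. So $g$ is fixed by $\Gal(\bar K/K_2)$,
and Lemma \ref{LAS}\,b), applied one weight at a time, gives $g\in\cN^0(K_2)$.

Choose $\cP$-continuous linear maps $\epsilon:A_s(K_2)\to\F_p$ with $\epsilon(1)=1$.
Changing $l$ multiplies $g$ on the right by an arbitrary element of $G(L')$. So we
can choose $l$, one weight at a time, such that $\epsilon(g_s)=0$ for all $s$.
Consider the $\cP$-continuous map on $A_s^0(K_2)\oplus X(s)$ given by
$$T(y,x)=\bigl(\sigma y-y+x,\ (hy-y)_{h\in\Gal(K_2/K_1)},\ \epsilon(y)\bigr).$$
It is injective by Lemma \ref{LAS} and \eqref{E1.4}. The first equation
\eqref{Ecomp} and the equations $hg=Q_h\circ g$ express $T(g_s,\psi(e)_s)$ through
$e'$, the $Q_h$, and components of $g$ and $\psi(e)$ of weight $<s$. By Lemma
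\ref{LBorel}\,b) and induction on $s$, both $g$ and $\psi(e)$ are $\cP$-elements.

Let $y\in M(K_1)$ be $r$-linear. By Dynkin's formula, $r\psi(y)$ is obtained by
applying $y$ to the second factor of
$$[\dots[\psi(e),\psi(e)],\dots,\psi(e)]\in L'\hot X^{\otimes r}.$$
So the components of $\psi(y)$ are finite sums of composites of $y$ with fixed
$\cP$-continuous maps. Thus $\psi$ preserves $\cP$-elements and is continuous on
$\bL^{\cP}$. For $\tau\in\Gamma^{\cP}_{<p}$ the second equation \eqref{Ecomp} now
shows that $\psi(\rho(\tau))\in L'^{\cP}$. Hence $\psi$ maps $L^{\cP}$ continuously
into $L'^{\cP}$.

By symmetry there is a similar $\psi':L'\to L$. The composite $\psi'\psi$ is an inner
automorphism of $G(L)$, so its $p$-th power is the identity. Therefore
$\psi^{-1}=(\psi'\psi)^{p-1}\psi'$ maps $L'^{\cP}$ continuously into $L^{\cP}$. This
means that conjugation by $\rho'^{-1}(l)$ identifies the topological groups
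$\Gamma^{\cP}_{<p}$ and $\Gamma'^{\cP}_{<p}$.
\end{proof}

\end{document}
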